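\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}[prop]
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Optimal bounds for the wave splitting of Maxwell's equations in rough passive media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
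The electromagnetic field is decomposed into two one-way constituents in every bounded, measurable, strictly passive medium and for every Laplace parameter $s$ with $\re s>0$. The medium may be bi-anisotropic, lossy and dispersive. The splitting matrix is given by a convergent series. It is bounded on $H^\theta(\curl)\times H^\theta(\dv)$ for $-1\le\theta\le0$, and in general for no other $\theta$. Its norm is $O(|s|/\re s)$ inside this range. The same bound holds at the endpoints if the constitutive matrix has a uniformly positive Hermitian part, and can fail otherwise. The rate $|s|/\re s$ is attained by lossless media arbitrarily close to vacuum, although in vacuum the norm is only its square root.

The composition operator is shown to be an isomorphism and the one-way equations to be well posed. The impedance mapping, which solves an operator Riccati equation, is estimated with the optimal rate and on the optimal range of spaces.
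\end{abstract}

\section{Introduction}

Wave splitting replaces a system of wave equations by two evolution equations in a preferred spatial direction, one for the waves that travel each way. It underlies one-way approximations, the Bremmer coupling series~\cite{deHoop} and transparent boundary conditions. In an isotropic medium it rests on the square root of a transverse Helmholtz operator. In an anisotropic medium the square root is replaced by the splitting matrix, which is an integral of the resolvent of the system's matrix. This approach was developed for stratified media in~\cite{deHon} and for heterogeneous acoustic media in~\cite{JdH}; see also~\cite{JN}.

Jonsson~\cite{J} carried it over to Maxwell's equations. He assumes that the permittivity and the permeability are smooth, Hermitian and positive, and that $\re s$ exceeds a fixed positive constant. He constructs the splitting matrix as a pseudodifferential operator from $H^q$ to $H^{q-1}$, and derives from it a decomposition on $H^3$. Three matters remain after that work. Material interfaces and losses are not covered. Bounded invertibility of the composition operator and well-posedness of the one-way equations are not established. Finally, the size of the operators as $|s|/\re s\to\infty$ is not determined, and it is this size that governs the return to the time domain.

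The present paper addresses all three. We assume only that the $6\times6$ constitutive matrix is bounded, measurable and strictly passive. Put $\rho=|s|/\re s$. The main estimate for the splitting matrix $\B$, on a scale of spaces $X^\theta$ with energy space $X^{-1/2}$, is
\[
 \|\B\|_{X^\theta\to X^\theta}\le 1+\frac{Q-1}{|\sin\pi\theta|},
 \qquad -1<\theta<0,
\]
where $Q=O(\rho)$ is an explicit pointwise constant of the medium. The operator $\B$ is bounded at the two endpoints as well, and there its norm is $O(\rho)$ for a class of media that includes all the lossless ones. We then prove that these statements are optimal. In particular, two homogeneous lossless half-spaces, with contrast as small as we please, give $\|\B\|\ge c\rho$ for every $s$. In vacuum $\|\B\|=\rho^{1/2}$.

For rough coefficients, the closest earlier work comes from the solution of the Kato square root problem~\cite{AHLMT} and its first order form~\cite{AKM,AAM1}. Auscher, Axelsson and McIntosh~\cite{AAM2} obtained $L^2$ splittings for elliptic systems and suggested an extension to Maxwell's equations. Nursultanov and Ros\'en~\cite{NR} gave one, at a fixed frequency, for waveguides of bounded cross-section with measurable accretive permittivity and permeability. Our endpoint arguments use these methods: the first order reduction, the perturbation by a term of order zero, and the Rellich identity with the method of continuity. It is also known that the intermediate spaces, and the energy space in particular, can be treated without harmonic analysis~\cite{AMN,AMM}. Frequency-explicit upper bounds for the Calder\'on operator of a homogeneous isotropic medium are proved in~\cite{NKL}. What is new here is the optimal dependence on $s$ in general media, the explicit series and constant for $\B$, and the determination of where these results stop.

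Several other ingredients have precedents. Expanding a resolvent in a contractive Cayley transform is the idea behind the scheme of Eyre and Milton~\cite{EM} and the convergent Born series~\cite{OLV,VHB,Jak}. Our extremal field is a zero mode of Jackiw--Rebbi type~\cite{JR}, and electromagnetic modes of this type have been studied by Horsley~\cite{Hor}. The remaining examples adapt a surface wave of Seshadri~\cite{Ses}, a lower bound of David~\cite{Dav} and a counterexample of Kenig, Koch, Pipher and Toro~\cite{KKPT}.

The results are arranged in four propositions. The problem is formulated in \S\ref{s:form}. The resolvent is constructed in \S\ref{s:res} and the splitting matrix in \S\ref{s:B}. The decomposition follows in \S\ref{s:dec} and the proofs of optimality in \S\ref{s:opt}. The last section discusses what is left open, and the appendix treats the isotropic homogeneous case.

\section{Directional wave-field decomposition}\label{s:form}

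\subsection{The two-way equations}

Fix $s$ with $\re s>0$ and write $x=(x',x_3)$. In normalized units the source-free Maxwell equations are
\begin{equation}\label{max}
 sM\begin{pmatrix}E\\H\end{pmatrix}
 +\begin{pmatrix}-\nabla\times H\\ \nabla\times E\end{pmatrix}=0 .
\end{equation}
The constitutive matrix $M(x')$ is measurable and may depend on $s$. As in~\cite{J}, the splitting is performed at a fixed depth; dependence on $x_3$ is taken up in Remark~\ref{r:depth}. For a matrix, $\re$ denotes the Hermitian part. With constants $m_0,m_1>0$ we consider three successively stronger conditions, required almost everywhere:
\begin{itemize}
\item[(M1)] $|M|\le m_1$ and $\re(sM)\ge m_0\re s$;
\item[(M2)] (M1) holds and $\re M\ge m_0$;
\item[(M3)] $M=\diag(\epsilon,\mu)$ is Hermitian and $m_0\le M\le m_1$.
\end{itemize}
Condition (M1) is strict passivity and is assumed throughout. The media of~\cite{J} are smooth media satisfying (M3). Unless stated otherwise, $c$ denotes positive constants that depend only on $m_0$ and $m_1$.

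We measure lengths in units of $1/|s|$. Thus from now on $|s|=1$ and $\re s=1/\rho$, and we put $N=sM$. In the original units, each derivative in the norms below carries the weight $1/|s|$.

Let $e=(E_1,E_2)$, $h=(H_2,-H_1)$ and $F=(e,h)$. We write the field, and the matrices $M$ and $N$, in the coordinates
\[
 U=(U_t,U_v),\qquad U_t=F,\qquad U_v=(E_3,H_3).
\]
From here on $\nabla$, $\dv$, $\Delta$ and $\curl e=\partial_1e_2-\partial_2e_1$ are transverse operators, except in the symbol $\nabla\times$. Put $\curl^*=(\partial_2,-\partial_1)$ and
\[
 K(e,h)=(h,e),\qquad dF=(\dv h,-\curl e),\qquad
 d^*U_v=(-\curl^*H_3,-\nabla E_3).
\]
Writing out the curls, \eqref{max} becomes
\begin{equation}\label{max2}
 \big(N+\Mx(\partial_3)\big)U=0,\qquad
 \Mx(\partial_3)=\begin{pmatrix}K\partial_3&d^*\\-d&0\end{pmatrix}.
\end{equation}
The block $N_{vv}$ is accretive and hence invertible. Following~\cite{AAM2}, we can therefore define a matrix $\hat N$ by
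\begin{equation}\label{hat}
 \hat Nf=g,\qquad f=(U_t,(NU)_v),\qquad g=((NU)_t,U_v).
\end{equation}
Let $TF=(F,dF)$, so that $T^*g=g_t+d^*g_v$. The second row of \eqref{max2} says that $f=TF$, and the first row becomes
\begin{equation}\label{two}
 \partial_3F+\A F=0,\qquad \A=KT^*\hat NT .
\end{equation}
This is the system's matrix of~\cite{J}, apart from the signs of the second components of $e$ and $h$. A source $S$ on the right of \eqref{max2} produces on the right of \eqref{two} the term
\begin{equation}\label{src}
 KT^*\big((S_t,0)-\hat N(0,S_v)\big).
\end{equation}

\subsection{Preliminaries}

\paragraph{The constant $Q$.}
Let $J=\diag(I_4,-I_2)$ and
\[
 C=J(N-I)(N+I)^{-1},\quad \gamma=\|C\|_\infty,\quad
 Q=\frac{1+\gamma}{1-\gamma},\quad \kappa=\frac{Q+Q^{-1}}2 .
\]
In \eqref{hat} we have $g+f=(N+I)U$ and $g-f=J(N-I)U$. Hence
\begin{equation}\label{cay}
 \hat N-I=C(\hat N+I).
\end{equation}
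The inequality $|g-f|\le\gamma|g+f|$ is equivalent to
\begin{equation}\label{kap}
 |f|^2+|g|^2\le2\kappa\re(g\cdot\bar f),
\end{equation}
so $\kappa$ is the least constant for which \eqref{kap} holds. Now $|f|^2+|g|^2=|U|^2+|NU|^2$ and $\re(g\cdot\bar f)=\re(NU\cdot\bar U)$. Condition (M1) therefore gives $\gamma<1$ and
\begin{equation}\label{Q}
 Q\le2\kappa\le\frac{1+m_1^2}{m_0}\,\rho .
\end{equation}
By \eqref{kap}, $\hat N$ is bounded and uniformly accretive, with bounds depending only on $Q$. The same construction applies to any bounded, uniformly accretive matrix in place of $N$.

\paragraph{Spaces.}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^2)$. Let $\Lambda=(1-\Delta)^{1/2}$, and let $X^\theta$ be the Hilbert space with norm
\[
 \|F\|_\theta=\|\Lambda^\theta TF\| .
\]
It is the product of $Y_e^\theta=H^\theta(\curl)$ and $Y_h^\theta=H^\theta(\dv)$, and $H^{\theta+1}\subset X^\theta\subset H^\theta$. These spaces form a complex interpolation scale. The space $X^0$ describes fields with all six components in $L^2(\R^2)$, and $X^{-1/2}$ is the usual trace space for fields of finite energy. For an operator, $\|\cdot\|_\theta$ denotes its norm between spaces of index $\theta$.

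Direct calculation gives
\begin{equation}\label{id}
 dKd^*=0,\qquad dd^*=-\Delta,\qquad d^*d+Kd^*dK=-\Delta .
\end{equation}
Let $\A_0=KT^*T$ be the system's matrix for $N=I$. This Fourier multiplier is self-adjoint in each $X^\theta$, since $T^*T\A_0$ has a Hermitian symbol. By \eqref{id}, $\A_0^2=\Lambda^2$. Hence $\B_0=\Lambda^{-1}\A_0$ is a unitary involution of each $X^\theta$.

\paragraph{Flux and duality.}
The Poynting form is
\[
 [F,G]=(KF,G)=(\Lambda^{-1}\B_0F,G)_{X^0},\qquad [F,F]=2\re(e,h).
\]
The second expression shows that it identifies $X^{-1-\theta}$ isometrically with the dual of $X^\theta$. In the same way $(e,h)$ puts $Y_e^\theta$ and $Y_h^{-1-\theta}$ in duality. From $[KT^*g,G]=(g,TG)$ we see that $KT^*:L^2\to X^{-1}$ is a contraction. Thus $\A:X^0\to X^{-1}$ is bounded, and
\begin{equation}\label{form}
 [\A F,G]=(\hat NTF,TG),\qquad F,G\in X^0 .
\end{equation}

We call $N^\sharp=JN^*J$ the adjoint medium and mark its operators by $\sharp$. It satisfies the same conditions as $N$, with $\bar s$ in place of $s$. Since $C^\sharp=C^*$, we have $Q^\sharp=Q$ and $\widehat{N^\sharp}=\hat N^*$. By \eqref{form}, $[\A F,G]=[F,\A^\sharp G]$.

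\subsection{Formulation of the problem}

We look for a boundedly invertible composition operator $\LL$ such that
\[
 \A\LL=\LL\V,\qquad \V=\diag(\Sw^+,\Sw^-).
\]
The one-way equation $(\partial_3+\Sw^\pm)W^\pm=0$ is to be well posed for $\pm x_3>0$. We also ask on which spaces this is possible, and how the norms depend on $\rho$.

\section{Properties of the operator $\A$}\label{s:res}

For real $\lambda$ put $R_0(\lambda)=(\A_0+i\lambda)^{-1}$ and $\U_\lambda=2TR_0(\lambda)KT^*-I$.

\begin{prop}\label{p1}
Assume \textup{(M1)} and let $\lambda\in\R$. Then
\begin{enumerate}
\item $\U_\lambda$ is unitary on $L^2$, so that
\[
 W_\lambda=2\sum_{k=0}^\infty(-C\U_\lambda)^kC
 \qquad\text{satisfies}\qquad \|W_\lambda\|\le Q-1;
\]
\item $\A+i\lambda:X^0\to X^{-1}$ is an isomorphism, with inverse
\begin{equation}\label{res}
 R(\lambda)=R_0(\lambda)-R_0(\lambda)KT^*W_\lambda TR_0(\lambda);
\end{equation}
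\item $\|R(\lambda)\|_\theta\le Q(1+\lambda^2)^{-1/2}$ for $-1\le\theta\le0$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{p1}}

The adjoint of the isometry $T:X^0\to L^2$ is $T^\dagger=(T^*T)^{-1}T^*$, and $KT^*=\A_0T^\dagger$. On the range of $T$, the operator $\U_\lambda$ therefore equals $T(\A_0-i\lambda)(\A_0+i\lambda)^{-1}T^\dagger$. On the orthogonal complement it equals $-I$. So it is unitary, and $\|W_\lambda\|\le2\gamma/(1-\gamma)=Q-1$.

Let $F\in X^{-1}$. For $u\in X^0$, the equation $(\A+i\lambda)u=F$ is equivalent to the pair
\[
 u=R_0F-R_0KT^*w,\qquad w=(\hat N-I)Tu .
\]
By \eqref{cay}, the second equation is equivalent to $w=C(w+2Tu)$. Inserting the first turns this into $w=C(2TR_0F-\U_\lambda w)$. The unique solution in $L^2$ is $w=W_\lambda TR_0F$, which proves part~2.

The operator $R_0(\lambda)$ is a contraction from $X^{-1}$ to $X^0$, and has norm at most $(1+\lambda^2)^{-1/2}$ on each $X^\theta$. So \eqref{res} gives part~3 for $\theta=0$ and $\theta=-1$. The rest follows by interpolation. \qed

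\section{The splitting matrix}\label{s:B}

\subsection{Definition of the splitting matrix}

We use the definition of~\cite{J}, with the path on the imaginary axis:
\[
 \B=\lim_{n\to\infty}\B_n,\qquad \B_n=\frac1\pi\int_{-n}^nR(\lambda)\,d\lambda .
\]
For $-1\le\theta\le0$ we regard $\A$ as an operator in $X^\theta$ with domain $\{u\in X^0:\A u\in X^\theta\}$.

\begin{prop}\label{p2}
Assume \textup{(M1)}. Then
\begin{enumerate}
\item for $-1<\theta<0$ the limit exists strongly in $X^\theta$, and
\[
 \|\B\|_\theta\le1+\frac{Q-1}{|\sin\pi\theta|};
\]
in particular $\|\B\|_{-1/2}\le Q\le(1+m_1^2)\rho/m_0$;
\item the limit also exists strongly in $X^0$ and $X^{-1}$, and under \textup{(M2)}
\[
 \|\B\|_\theta\le c\rho\qquad\text{for all }-1\le\theta\le0;
\]
\item $\B$ is an involution that commutes with $\A$; if $\PP^\pm=\frac12(I\pm\B)$ and $X^\theta_\pm=\PP^\pm X^\theta$, then $\mp\A$ generates an exponentially decaying analytic semigroup on $X^\theta_\pm$, for $-1\le\theta\le0$;
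\item as an operator on $X^\theta$, $-1\le\theta\le0$, $\B$ depends holomorphically on $N$ in the open subset of $L^\infty$ formed by the uniformly accretive matrices.
\end{enumerate}
\end{prop}

\begin{remark}
The proof of part~1 also shows that
\[
 \B=\B_0-\frac2\pi\sum_{k=0}^\infty\int_\R
 R_0(\lambda)KT^*(-C\U_\lambda)^kC\,TR_0(\lambda)\,d\lambda ,
\]
where the $k$th term, with the factor $2/\pi$, has norm at most $2\gamma^{k+1}/|\sin\pi\theta|$. This series involves only Fourier multipliers and multiplication by $C(x')$. It converges for every contrast.
\end{remark}

\subsection{Proof of Proposition~\ref{p2}, part 1}

By the spectral theorem, $\frac1\pi\int_{-n}^nR_0\,d\lambda\to\B_0$ strongly. Let $F\in X^\theta$ and $G\in X^{-1-\theta}$. By \eqref{res},
\begin{equation}\label{bil}
 \big|[(R(\lambda)-R_0(\lambda))F,G]\big|
 \le(Q-1)\,\|R_0(\lambda)F\|_0\,\|R_0(-\lambda)G\|_0 .
\end{equation}
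For $t>0$ and $-1<\theta<0$,
\[
 \int_\R\frac{|\lambda|^{2\theta+1}}{t^2+\lambda^2}\,d\lambda
 =\frac{\pi t^{2\theta}}{|\sin\pi\theta|}.
\]
Since $\|R_0(\pm\lambda)F\|_0=\|(\Lambda^2+\lambda^2)^{-1/2}F\|_0$, Plancherel's theorem gives
\begin{equation}\label{sq}
 \int_\R|\lambda|^{2\theta+1}\|R_0(\pm\lambda)F\|_0^2\,d\lambda
 =\frac{\pi}{|\sin\pi\theta|}\|F\|_\theta^2 .
\end{equation}
The same identity holds for $G$ with $-1-\theta$ in place of $\theta$. This leaves the constant unchanged and replaces the weight by its reciprocal. Integrating \eqref{bil} and using the Cauchy--Schwarz inequality, we obtain the stated bound for every $\B_n$. The integral over $n<|\lambda|<n'$ is controlled in the same way by a tail of \eqref{sq}, uniformly for $\|G\|_{-1-\theta}\le1$. Hence the convergence is strong. \qed

\subsection{Proof of Proposition~\ref{p2}, part 2}

We use the following result of Axelsson, Keith and McIntosh~\cite{AKM}, in the form given in \cite[Theorem~1.1, \S1 and \S3.1]{AAM1}.

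\begin{thmA}
Let $\D$ be a self-adjoint, homogeneous, first order differential operator with constant coefficients in $L^2(\R^n;\C^m)$. Suppose that $\|\nabla u\|\le c_\D\|\D u\|$ for those $u$ in its domain that lie in the closure of its range. Let $A(x)$ be a bounded measurable matrix with $\re A\ge\delta>0$. Then the similar operators $A\D$ and $\D A$ are bisectorial. For each of them, $L^2$ is the topological direct sum of the null space and the closure of the range, and on the latter the operator has a bounded $H^\infty$ functional calculus. All constants depend only on $\D$, $\delta$ and $\|A\|_\infty$.
\end{thmA}

Write $N=\zeta M_1$, where $|\zeta|=1$ and $M_1$ is uniformly accretive. Under (M2) we take $\zeta=s$ and $M_1=M$. Otherwise we take $\zeta=1$ and $M_1=N$. In this proof, constants $c$ depend only on the upper and lower bounds of $M_1$. Put
\[
 T_\zeta F=(F,\bar\zeta\,dF),\qquad
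 \D=\begin{pmatrix}0&Kd^*\\dK&0\end{pmatrix},\qquad
 K_0=\begin{pmatrix}K&0\\0&0\end{pmatrix}.
\]
The map $T_\zeta:X^0\to L^2$ is an isometry. By \eqref{hat}, $\hat N=\diag(\zeta,1)\,\hat M_1\diag(1,\bar\zeta)$. Together with $dKd^*=0$, this gives
\begin{equation}\label{int}
 T_\zeta\A=(\D+\zeta K_0)\hat M_1T_\zeta
\end{equation}
on $X^0$, in the sense of distributions. By \eqref{id}, $\D^3=-\Delta\D$. So $\|\D u\|=\|\nabla u\|$ on the closure of the range, and Theorem~A applies to $\mathcal E=\D\hat M_1$.

Let $F\in X^0$ and $f=T_\zeta R(\lambda)F$. By \eqref{int}, $f$ lies in the domain of $\mathcal E$ and
\[
 (\mathcal E+i\lambda)f=T_\zeta F-\zeta K_0\hat M_1f .
\]
Now $\|(\mathcal E+i\lambda)^{-1}\|\le c/|\lambda|$, and Proposition~\ref{p1} bounds $f$. Hence
\begin{equation}\label{err}
 \|T_\zeta R(\lambda)F-(\mathcal E+i\lambda)^{-1}T_\zeta F\|
 \le cQ\lambda^{-2}\|F\|_0,\qquad|\lambda|\ge1 .
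\end{equation}
The integral of $(\mathcal E+i\lambda)^{-1}$ over $1<|\lambda|<n$ vanishes on the null space of $\mathcal E$. On the closure of the range it equals $\phi_n(\mathcal E)$, where
\[
 \phi_n(w)=\int_1^n\frac{2w}{w^2+\lambda^2}\,d\lambda .
\]
On each bisector about the real axis of angle less than $\pi/2$, the $\phi_n$ are uniformly bounded and converge locally uniformly. By Theorem~A and the convergence lemma~\cite[Ch.~5]{Haa}, the operators $\phi_n(\mathcal E)$ have norm at most $c$ and converge strongly. The error \eqref{err} is integrable, and $\int_{-1}^1\|R(\lambda)\|_0\,d\lambda\le2Q$. Therefore $\|\B_n\|_0\le cQ$ and $\B_n$ converges strongly in $X^0$.

Since $[\B_nF,G]=[F,\B_n^\sharp G]$, the same bound holds in $X^{-1}$. Strong convergence there follows from the density of $X^0$. Interpolation and \eqref{Q} finish the proof. \qed

\subsection{Proof of Proposition~\ref{p2}, parts 3 and 4}

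By Proposition~\ref{p1} and a Neumann series, the resolvent of $\A$ in $X^\theta$ exists and is $O((1+|w|)^{-1})$ on
\[
 \Omega=\big\{w:\ 2Q|\re w|\le(1+|\im w|^2)^{1/2}\big\}.
\]
Thus $\A$ is invertible and bisectorial, and so densely defined, the space being reflexive. The Dunford--Taylor integral over $\partial\Omega$ gives a multiplicative calculus for functions that are holomorphic off the imaginary axis and $O(1/|w|)$ outside $\Omega$; see~\cite[Ch.~2]{Haa}.

The operator $\B$ commutes with the resolvent, hence with $\A$. By Fubini's theorem,
\[
 \B\A^{-1}=\frac2\pi\int_0^\infty R(\lambda)R(-\lambda)\,d\lambda=\varphi(\A),
 \qquad \varphi(w)=\frac{\sgn\re w}{w}.
\]
Hence $\B^2\A^{-2}=\A^{-2}$, and $\B^2=I$ by density.

For $\re z\le0$, let $\psi_z(w)$ equal $(w-z)^{-1}$ when $\re w>0$ and zero when $\re w<0$. By multiplicativity, $\psi_z(\A)$ inverts $\A-z$ on $X_+^\theta$. Its defining integral shows that it is bounded uniformly in $z$. The function $z\psi_z(\A)$ is bounded on the imaginary axis by Proposition~\ref{p1}, and hence in the left half-plane by the Phragm\'en--Lindel\"of principle. So $\A$ is invertible and sectorial of angle less than $\pi/2$ on $X_+^\theta$. The same holds for $-\A$ on $X_-^\theta$, which proves part~3.

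The maps $N\mapsto\hat N$, $N\mapsto R(\lambda)$ and $N\mapsto\B_n$ are holomorphic. The bounds on $\B_n$ obtained above are uniform in $n$ and locally uniform in $N$. Vitali's theorem gives part~4. \qed

\section{Directional decomposition}\label{s:dec}

Let $\A_{jk}$ and $\B_{jk}$ be the blocks with respect to $F=(e,h)$, and let $\pi_e$ and $\pi_h$ be the coordinate projections.

\begin{prop}\label{p3}
Assume \textup{(M1)}. In parts~1 and~2 all spaces have index $\theta=-1/2$.
\begin{enumerate}
\item $\B_{21}:Y_e\to Y_h$ is an isomorphism. The impedance mappings $Z^\pm=(\pm I+\B_{11})\B_{21}^{-1}$ are isomorphisms with $X_\pm=\{(Z^\pm h,h):h\in Y_h\}$, and
\[
 \|Z^\pm\|\le Q,\qquad\|(Z^\pm)^{-1}\|\le Q,\qquad
 \pm\re(Z^\pm h,h)\ge\frac{\|h\|_{-1/2}^2}{2Q}.
\]
\item The composition operator
\[
 \LL=\begin{pmatrix}Z^+&Z^-\\I&I\end{pmatrix}:Y_h\times Y_h\to X
\]
is an isomorphism, and $\LL^{-1}\A\LL=\diag(\Sw^+,\Sw^-)$ with $\Sw^\pm=\A_{21}Z^\pm+\A_{22}$. The operators $\mp\Sw^\pm$ generate exponentially decaying analytic semigroups. On the domain of $\Sw^\pm$ we have the Riccati equation
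\begin{equation}\label{ric}
 Z^\pm(\A_{21}Z^\pm+\A_{22})=\A_{11}Z^\pm+\A_{12}.
\end{equation}
Moreover, $Z^\pm$ is the only bounded operator $Z:Y_h\to Y_e$ with $\pm\re(Zh,h)\ge0$ whose graph is invariant under $\A^{-1}$.
\item Under \textup{(M3)}, the operators $Z^\pm$, $\LL$ and their inverses have norm at most $c\rho$ for every $-1\le\theta\le0$. The diagonalization and the semigroup statement hold for all these $\theta$. For $\theta=-1$ the domain of $\Sw^\pm$ is exactly $Y_h^0$.
\item If $M$ is smooth with bounded derivatives, then $\B$, $Z^\pm$, $\LL$ and their inverses are bounded for every real $\theta$, and $\A\LL=\LL\V$ on $Y_h^{\theta+1}\times Y_h^{\theta+1}$.
\end{enumerate}
\end{prop}

\begin{remark}
Since $H^q\subset X^{q-1}\subset H^{q-1}$, part~4 contains the mapping property $\B:H^q\to H^{q-1}$ and the decomposition of~\cite{J}. It extends them to all smooth media satisfying \textup{(M1)}.
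\end{remark}

\begin{remark}\label{r:depth}
Suppose that $x_3\mapsto M(\cdot,x_3)$ is $C^1$ with values in $L^\infty$. By Proposition~\ref{p2}, part~4, and formula \eqref{Linv} below, $\LL$ is then $C^1$ in $x_3$. The substitution $F=\LL W$ turns \eqref{two} into $(\partial_3+\V)W=-\LL^{-1}(\partial_3\LL)W$, with a bounded coupling operator.
\end{remark}

\subsection{Proof of Proposition~\ref{p3}, parts 1 and 2}

Let $F\in X_+^0$, and put $F(z)=e^{-z\A}F$, $f=TF(z)$ and $g=\hat Nf$ for $z\ge0$. By \eqref{form}, $\partial_z[F(z),F(z)]=-2\re(g,f)$. Hence
\begin{equation}\label{poy}
 [F,F]=2\int_0^\infty\re(g,f)\,dz .
\end{equation}
Next, $\|\A F(z)\|_{-1}\le\|g\|$, so \eqref{kap} gives
\[
 -\partial_z\|F(z)\|_{-1/2}^2=2\re(\Lambda^{-1}\A F(z),F(z))_{X^0}
 \le2\|g\|\|f\|\le2\kappa\re(g,f).
\]
We integrate, argue in the same way for $z<0$, and use density. The result is
\begin{equation}\label{def}
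 \|F\|_{-1/2}^2\le\pm\kappa[F,F],\qquad F\in X_\pm^{-1/2}.
\end{equation}
In the norms of index $-1/2$, this implies $\|e\|^2+\|h\|^2\le(Q+Q^{-1})\|e\|\|h\|$. That is,
\begin{equation}\label{ratio}
 Q^{-1}\|h\|_{-1/2}\le\|e\|_{-1/2}\le Q\|h\|_{-1/2}.
\end{equation}

In particular $\pi_h:X_+\to Y_h$ is injective with closed range. Suppose that $e_0\in Y_e$ annihilates the range, and let $G=(e_0,0)$. Then $[G,G]=0$ and $[G,\PP^+G]=0$, whence
\[
 [\PP^-G,\PP^-G]=[\PP^+G,\PP^+G].
\]
By \eqref{def} both projections of $G$ vanish, so $e_0=0$ and $\pi_h$ is onto. The same argument applies to $\pi_e$ and to $X_-$. Thus $X_\pm$ is the graph of an isomorphism $Z^\pm$. Its bounds follow from \eqref{def}, \eqref{ratio} and $\kappa\le Q$.

Since $X=X_+\oplus X_-$, the operator $\LL$ is an isomorphism, with
\begin{equation}\label{Linv}
 \LL^{-1}F=(\pi_h\PP^+F,\pi_h\PP^-F).
\end{equation}
Applied to $(e,0)$, this gives $(Z^+-Z^-)\B_{21}=2I$. The operator $Z^+-Z^-$ is coercive, so $\B_{21}$ is an isomorphism. The relation $\PP^\pm(e,0)\in X_\pm$ reads $I\pm\B_{11}=\pm Z^\pm\B_{21}$, which is the formula in part~1.

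Define $\Sw^\pm$ by transporting the restriction of $\A$ to $X_\pm$ through $\pi_h$. Then $\A(Z^\pm h,h)=(Z^\pm\Sw^\pm h,\Sw^\pm h)$ for $h$ in its domain. For such $h$ the vector $(Z^\pm h,h)$ lies in $X^0$, so each block of $\A$ may be applied separately. This gives the formula for $\Sw^\pm$ and \eqref{ric}. The semigroups come from Proposition~\ref{p2}.

Finally, let $Z$ be as in the uniqueness statement. Its graph is closed and invariant under $R(0)$. By Neumann series, in steps of length $1/(2Q)$, it is invariant under every $R(\lambda)$, and hence under $\PP^\mp$. By \eqref{def} and the sign condition, $\PP^\mp$ vanishes on it. So it is contained in the graph of $Z^\pm$, and $Z=Z^\pm$. \qed

\subsection{Proof of Proposition~\ref{p3}, part 3}

Let $F=(e,h)\in X_+^0$. This time put $f=T_sF(z)$ and $g=\hat Mf$; the pointwise lengths of $f$ and $g$ are the same as before. By \eqref{int}, $\partial_zf=-(\D+sK_0)g$ for $z>0$.

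Let $\Pi$ be the projection of $\C^6$ onto the three electric coordinates, or onto the three magnetic ones. It commutes with $J$ and $\D$, and by (M3) also with $\hat M$. Moreover $J\D=-\D J$, and $J\hat M$ is Hermitian because $\hat M^*=\widehat{JMJ}=J\hat MJ$. Consider the real quantity $q(z)=(\Pi J\hat Mf,f)$. Since $(\Pi Jg,\D g)$ is imaginary,
\[
 \partial_zq=-2\re(\Pi Jg,sK_0g).
\]
By \eqref{kap}, \eqref{poy} and \eqref{ratio},
\begin{equation}\label{rel}
 |q(0)|\le2\int_0^\infty\|g\|^2dz\le2\kappa[F,F]
 \le4Q^2\min(\|e\|_0,\|h\|_0)^2 .
\end{equation}
On the other hand, if $\Pi f(0)=(u_t,u_v)$, then
\[
 q(0)=(\hat M_{tt}u_t,u_t)-(\hat M_{vv}u_v,u_v)+2\re(\hat M_{tv}u_v,u_t),
\]
and both diagonal blocks are uniformly positive. Hence
\[
 \|u_t\|^2\le c(\|u_v\|^2+|q(0)|),\qquad
 \|u_v\|^2\le c(\|u_t\|^2+|q(0)|).
\]
For the electric projection the two norms are $\|e\|$ and $\|\dv h\|$. For the magnetic one they are $\|h\|$ and $\|\curl e\|$. Combining the two cases with \eqref{rel}, we obtain
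\begin{equation}\label{rel2}
 \|e\|_0\le c\rho\|h\|_0,\qquad\|h\|_0\le c\rho\|e\|_0 .
\end{equation}
The same holds on $X_-^0$.

Consider the media $(1-\tau)I+\tau M$, $0\le\tau\le1$. The maps \eqref{Linv} from $X^0$ to $Y_h^0\times Y_h^0$ are norm continuous in $\tau$ by Proposition~\ref{p2}, and uniformly bounded below by \eqref{rel2}. For $\tau=0$ the map commutes with $\Lambda$, so it is onto by part~2. By the method of continuity it is onto for $\tau=1$. The argument applies equally with $\pi_e$ in place of $\pi_h$. Thus $Z^\pm$ and $(Z^\pm)^{-1}$ have norm at most $c\rho$ for $\theta=0$.

From $[\B F,G]=[F,\B^\sharp G]$ we see that $X_\pm$ is orthogonal to $X^\sharp_\mp$ in the Poynting form. That is,
\begin{equation}\label{dual}
 (Z^\pm h,k)=-(h,Z^{\sharp\mp}k),\qquad h,k\in Y_h^{-1/2}.
\end{equation}
This gives the bounds for $\theta=-1$, and interpolation gives them in between. The bound for $\LL^{-1}$ follows from \eqref{Linv} and Proposition~\ref{p2}. The identities $\LL\LL^{-1}=I$ and $\LL^{-1}\LL=I$ extend by density, and $\A$ is then diagonalized as in part~2. In $X^{-1}$ the domain of $\A$ is $X^0$, so that of $\Sw^\pm$ is $Y_h^0$. \qed

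\subsection{Proof of Proposition~\ref{p3}, part 4}

Let $O_N$ be any of the operators in question, for $\theta=-1/2$. It is holomorphic in $N$, by Proposition~\ref{p2} and \eqref{Linv}. If $\tau_y$ is translation by $y\in\R^2$, then $\tau_yO_N=O_{\tau_yN}\tau_y$, and $y\mapsto\tau_yN$ is smooth with values in $L^\infty$. For $F$ of index $k-1/2$, the map $y\mapsto\tau_yO_NF$ is therefore $C^k$ in the space of index $-1/2$. So $O_N$ is bounded for $\theta=k-1/2$, for every $k\in\mathbb N$. Duality, through $\B^\sharp$ and \eqref{dual}, gives $\theta=-k-1/2$, and interpolation gives all $\theta$. Since $\hat N$ is a multiplier on every $H^r$, the operator $\A$ maps $X^{\theta+1}$ boundedly to $X^\theta$. The identity $\A\LL=\LL\V$ extends by density. \qed

\section{Optimality of the estimates}\label{s:opt}

The media below are described in the original units and Cartesian coordinates.

\begin{prop}\label{p4}
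\leavevmode
\begin{enumerate}
\item Let $0<\delta<1$ and
\[
 \epsilon=\mu=\begin{pmatrix}1&0&0\\0&1&a\\0&a&1\end{pmatrix},
 \qquad a=\delta\sgn x_1 .
\]
Then $\|\B\|_\theta\ge c_\delta\rho$ for all $\re s>0$ and $-1\le\theta\le0$. For the smooth profile $a=\delta\tanh x_1$ the same holds when $|s|\le1$.
\item There is a homogeneous medium satisfying \textup{(M3)} with $\|Z^+\|_\theta\ge\rho/4$ for all $s$ and $\theta$.
\item There is a medium satisfying \textup{(M3)} for which $\B$ is unbounded on $X^\theta$ for all $s$ and all $\theta\notin[-1,0]$.
\item Whenever $\rho$ is large enough, there is a medium satisfying \textup{(M1)}, with $m_0=m_1=1$, for which $\|\B\|_0\ge c\rho^{3/2}$.
\item For each $\theta\in[-1,0]$ other than $-1/2$, there is a medium satisfying \textup{(M2)} at $s=1$ for which $\LL$ is unbounded in the norms of index $\theta$.
\end{enumerate}
\end{prop}

Thus the power of $\rho$ in Propositions~\ref{p2} and~\ref{p3} is the right one, and so is the range $[-1,0]$. The endpoint bound $c\rho$ does not hold under (M1) alone, and (M3) cannot be weakened to (M2) in Proposition~\ref{p3}, part~3. The appendix shows that the constant $Q$ in the energy estimates is attained.

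\subsection{Proof of Proposition~\ref{p4}, part 1}

Here constants depend only on $\delta$. The medium guides a family of waves whose frequency does not depend on the vertical wave number $\lambda$. All of them resonate at once in the integral that defines $\B$.

After the rescaling to $|s|=1$, the primitive $A(x_1)=\int_0^{x_1}a$ satisfies $\delta(|x_1|-1)\le A\le\delta|x_1|$ for both profiles. For $|\lambda|\le\delta/2$ put $w_\lambda=e^{-\lambda x_1-A}$. These functions are uniformly bounded in $H^1(\R)$ and uniformly positive on $[-1,1]$. Since $\partial_1w_\lambda=-(\lambda+a)w_\lambda$, the field
\[
 \Psi=(i,0,1)\,w_\lambda(x_1)\,e^{ix_2+i\lambda x_3}
\]
satisfies
\[
 \nabla\times\Psi=(i,a,1)\,w_\lambda e^{ix_2+i\lambda x_3}=\epsilon\Psi .
\]
Hence $(E,H)=(\Psi,s_0\Psi)$ solves \eqref{max} with $s_0=\pm i$ in place of $s$. Put $\sigma=\re s$, and choose the sign so that $|\bar s+s_0|\le2\sigma$. Let $\Phi\in\C^6$ be the constant polarization vector of this solution. Note that $\Phi_t\ne0$.

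Fix a nonnegative $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and put
\[
 \beta(x_2)=\sigma^{1/2}\chi(\sigma x_2)e^{ix_2},\qquad
 \Phi_\lambda=w_\lambda\beta\,\Phi,\qquad
 F=\chi(x_1)\beta\,K\Phi_t .
\]
Then $\|F\|_0\le c$. In $(s_0M+\Mx(i\lambda))\Phi_\lambda$ only the derivative of $\chi(\sigma x_2)$ survives, so this function has norm at most $c\sigma$. The operator $\Mx(i\lambda)$ is skew-symmetric, and so
\[
 (N+\Mx(i\lambda))^*=(\bar s+s_0)M-(s_0M+\Mx(i\lambda)).
\]
It follows that $\|(N+\Mx(i\lambda))^*\Phi_\lambda\|\le c\sigma$.

For real $\lambda$, let $U_\lambda\in L^2$ be the field that corresponds to $f=TR(\lambda)F$ in \eqref{hat}. It solves $(N+\Mx(i\lambda))U_\lambda=(KF,0)$. For $|\lambda|\le\delta/2$ we test this equation with $\Phi_\lambda$ and find
\[
 |\Phi_t|^2\int\chi w_\lambda\,dx_1\le c\sigma\|U_\lambda\|,
 \qquad\text{so that}\qquad\|U_\lambda\|\ge c/\sigma .
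\]
For every real $\lambda$, \eqref{form} gives
\[
 \re[R(\lambda)F,F]=\re(NU_\lambda,U_\lambda)\ge(1-\delta)\sigma\|U_\lambda\|^2 .
\]
There is thus no cancellation in the integral over $\lambda$, and $\re[\B F,F]\ge c/\sigma=c\rho$. Since $|[\B F,F]|\le\|\B\|_\theta\|F\|_0^2$, the claim follows. \qed

\subsection{Proof of Proposition~\ref{p4}, part 2}

The substitution $(E,H,\epsilon,\mu)\mapsto(H,-E,\mu,\epsilon)$ preserves Maxwell's equations and interchanges the norms of $e$ and $h$. So it suffices to bound $(Z^+)^{-1}$ from below. Let $\mu=I$, and let $\epsilon$ differ from $I$ only in the entries $\epsilon_{13}=i/2$ and $\epsilon_{31}=-i/2$. There is a plane wave
\[
 H=(0,1,0)\,\psi,\qquad
 E=\frac4{3s}\Big(w-\frac12,\ 0,\ \frac{iw}2-i\Big)\psi,\qquad
 \psi=e^{-ix_1-wx_3},
\]
where $w^2=1+\frac34s^2$ and $\re w>0$. Since $|w^2-\frac14|=\frac34|1+s^2|=\frac3{2\rho}$ and $|w+\frac12|\ge\frac12$, the amplitude of $E_1$ is at most $4/\rho$. Also $\curl e=0$, and $h$ has amplitude $(1,0)$. The operators are Fourier multipliers whose symbols are continuous, because the symbol of $\A$ has no imaginary eigenvalue. Evaluating at $\xi'=(-1,0)$ gives $\|(Z^+)^{-1}\|_\theta\ge\rho/4$. \qed

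\subsection{Proof of Proposition~\ref{p4}, parts 3 and 4}

Both examples have the form
\[
 s\epsilon=s\mu=\zeta\diag(b^{-1},b,b),\qquad b=b(x_1).
\]
In part~3, $\zeta=s$ and $b$ is positive. In part~4, $\zeta=1$ and $|b|=1$. Put $\D_b=-ib^{-1}\partial_1$ and $\Theta=\diag(b^{-1},b)$. Let $F=(\varphi,0,0,0)\in X^0$ and $R(\lambda)F=(e,h)$. The resolvent equation reads
\begin{gather*}
 i\lambda e+\zeta\Theta^{-1}h-\nabla E_3=(\varphi,0),\qquad
 i\lambda h+\zeta\Theta e-\curl^*H_3=0,\\
 \zeta bE_3=\dv h .
\end{gather*}
The first equation shows that $E_3\in H^1$. Apply $\dv\Theta$ to the first equation and $\dv$ to the second, and eliminate $\dv\Theta e$. This gives
\[
 (\zeta^2+\lambda^2+\D_b^2-\partial_2^2)E_3=i\D_b(b^{-1}\varphi).
\]
After multiplication by $b/\zeta$ this equation is coercive on $H^1$, so it determines $E_3$. By Theorem~A, $\D_b$ has a bounded $H^\infty$ calculus. Integrating over $\lambda$ we obtain
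\begin{equation}\label{str}
 \dv\pi_h\B F=i\zeta b\,\D_b(\zeta^2+\D_b^2-\partial_2^2)^{-1/2}(b^{-1}\varphi).
\end{equation}

\paragraph{Part 3.}
Take $1\le b\le2$ with $b=1$ for $x_1<0$, such that $b\notin H^\theta(I)$ for every $\theta>0$ and every interval $I\subset(0,\infty)$. A lacunary series with coefficients $k^{-2}$ at the frequencies $2^k$ provides such a function. In the variable $\Gamma(x_1)=\int_0^{x_1}b$, the operator $i\D_b$ is differentiation. So for $\varphi\in C_c^\infty(\{x_1<0\})$, formula \eqref{str} becomes
\[
 \dv\pi_h\B F=s\,b(x_1)\,(\partial_1G*\varphi)(\Gamma(x_1),x_2),
 \qquad G(y)=\frac{e^{-s|y|}}{2\pi|y|}.
\]
Since $\partial_1G\ne0$ for $y_1\ne0$, we can choose $\varphi$ so that the last factor is bounded away from zero on a rectangle in $\{x_1>0\}$. That factor is Lipschitz, so division by it preserves $H^\theta$ locally for $0<\theta\le1$. Hence $\B F\notin X^\theta$ for all $\theta>0$. The adjoint medium is the same medium at $\bar s$, so the case $\theta<-1$ follows by duality.

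\paragraph{Part 4.}
Here $\|F\|_0^2=\|\varphi\|^2+\|\partial_2\varphi\|^2$. Take the Fourier transform in $x_2$ in \eqref{str} and let $\xi_2\to0$, using the continuity in $\xi_2$. This yields
\[
 \|\D_b(1+\D_b^2)^{-1/2}\|_{L^2(\R)\to L^2(\R)}\le\|\B\|_0 .
\]
If $b(x_1)$ is replaced by $b(x_1/\eta)$, the left side becomes the norm of $\D_b(\eta^2+\D_b^2)^{-1/2}$. As $\eta\to0$ this operator tends strongly to $\sgn\D_b$. So for small $\eta$ the dilated medium has $\|\B\|_0\ge\frac12\|\sgn\D_b\|$.

For a real Lipschitz function $A$, let $\mathcal C_A$ be the principal value operator with kernel $(x-y+i(A(x)-A(y)))^{-1}$. David~\cite{Dav} proved that for every large $k$ there is an $A$ with $\|A'\|_\infty\le k$ and $\|\mathcal C_A\|_{L^2(\R)\to L^2(\R)}\ge k^{1/2}/10$. Such an $A$ is a uniform limit of piecewise linear functions $A_j$ with slopes $\pm k$. The kernels are antisymmetric and bounded by $|x-y|^{-1}$. So, after symmetrizing the double integral, dominated convergence gives $(\mathcal C_{A_j}u,v)\to(\mathcal C_Au,v)$ for test functions $u,v$. We may therefore assume that $|A'|=k$ almost everywhere and $\|\mathcal C_A\|\ge k^{1/2}/20$.

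Take $k=(\rho^2-1)^{1/2}$ and $b=(1+iA')/\rho$. Then $|b|=1$ and $\re b=\re b^{-1}=1/\rho$, so (M1) holds with $m_0=m_1=1$. The operator $\sgn\D_b$ is the Cauchy integral on the curve with tangent $b$; see~\cite[\S2.2]{AAM1}. Explicitly, $(\sgn\D_b)u=(i\rho/\pi)\,\mathcal C_A(bu)$. Its norm is at least $c\rho^{3/2}$. \qed

\subsection{Proof of Proposition~\ref{p4}, part 5}

By \eqref{dual} and the substitution used in part~2, it suffices to take $-1/2<\theta\le0$ and to make $(Z^+)^{-1}$ unbounded. Put $\alpha=\theta+1/2$ and $k=\cot(\pi\alpha/2)$. Let $\mu=I$, and let $\epsilon$ differ from $I$ only in the entries $\epsilon_{13}=-\epsilon_{31}=k\sgn x_1$. Then $\re M=I$. For $x_3>0$ define, as in~\cite{KKPT},
\[
 u=\im(|x_1|+ix_3)^\alpha,\qquad
 v=\sgn(x_1)\big(\re(|x_1|+ix_3)^\alpha-ku\big).
\]
The choice of $k$ makes $v$ vanish at $x_1=0$, so both functions are locally in $H^1$ up to the boundary. The Cauchy--Riemann equations give $\nabla\times(0,v,0)=\epsilon\,\mathrm{grad}\,u$.

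Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near the origin, and put $E=\mathrm{grad}(\chi u)$ and $H=(0,\chi v,0)$. This field solves \eqref{max} at $s=1$ with a source that is a linear combination of $u$ and $v$, whose coefficients are bounded, compactly supported and smooth in $x_3$. The source thus belongs to $H^1(\R_+;L^2)$. Since $\curl e=0$ and $h=(\chi v,0)$, we have $F\in L^2(\R_+;X^0)$. By \eqref{src},
\[
 \partial_3F+\A F=G\in H^1(\R_+;X^{-1}).
\]
Differentiating $e^{z\A}\PP^-F(z)$ and then integrating by parts, we get
\begin{align*}
 \PP^-F(0)&=-\int_0^\infty e^{z\A}\PP^-G\,dz\\
 &=\A^{-1}\Big(\PP^-G(0)+\int_0^\infty e^{z\A}\PP^-\partial_zG\,dz\Big)\in X^0 .
\end{align*}
At $x_3=0$ we have $e=0$ and $h=(\chi\sgn(x_1)|x_1|^\alpha,0)$. Near the origin $\dv h=\alpha|x_1|^{\alpha-1}$, so $h$ lies in $Y_h^{-1/2}$ but not in $Y_h^\theta$. Hence $\PP^+F(0)=F(0)-\PP^-F(0)$ is an element of $X_+^{-1/2}$ whose electric part is in $Y_e^0$ and whose magnetic part is not in $Y_h^\theta$. \qed

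\section{Discussion of the result}

Boundedness and strict passivity suffice for the whole decomposition in the energy space, with an explicit constant and a convergent series for the splitting matrix. For lossless anisotropic media the picture is complete without any regularity. The decomposition holds for $-1\le\theta\le0$ with norms $O(|s|/\re s)$, and neither the range nor the rate can be improved. On a line $\re s=\mathrm{const}$, this rate corresponds to the loss of one time derivative, compared with half a derivative in vacuum. The test fields that attain it are bounded in every Sobolev norm (in our units), so allowing a loss of transverse derivatives does not lower it.

Two quantitative questions are not settled here. Under (M1) alone, $\B$ is bounded at the endpoints and its worst growth there is at least $\rho^{3/2}$, but we do not know the exact power. This is a question about the sharp constant in Theorem~A. Also, our smooth extremal medium attains the rate $\rho$ only for bounded $|s|$. A fixed smooth medium may admit a better bound when $|s|\to\infty$ with $\re s$ fixed.

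\appendix
\section{The isotropic homogeneous case}

Let $\epsilon=mI$ and $\mu=m^{-1}I$ with a constant $m\ge1$. Then $\A_{11}=\A_{22}=0$,
\[
 \A_{12}=m^{-1}(s-s^{-1}\nabla\dv),\qquad
 \A_{21}=m(s+s^{-1}\curl^*\curl),
\]
and $\B=\A(s^2-\Delta)^{-1/2}$. Put $t=|\xi'|^2$ and $r=((1+t)/|s^2+t|)^{1/2}\ge1$. Resolve $e$ and $h$ along and across $\xi'$. In the norms of $X^\theta$, the symbol of $\B_{21}$ then has singular values $mr$ and $m/r$, and that of $\B_{12}$ has singular values $r/m$ and $1/(mr)$. Since $|s^2+t|\ge(1+t)\re s$, with equality at $t=1$, we find
\[
 \|\B\|_\theta=m\rho^{1/2}.
\]
For $m=1$ this is the vacuum value quoted above. For $s=1$ we have $Q=m$ and $(Z^\pm)^{-1}=\pm\B_{21}$. So the bounds $\|\B\|_{-1/2}\le Q$ and $\|(Z^\pm)^{-1}\|_{-1/2}\le Q$ are attained for every value of $Q$.

\end{document}
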